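\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vk}{\bm{\kappa}}
\newcommand{\vl}{\bm{\ell}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[2]{|#1\rangle\langle#2|}

\begin{document}
\title{Linear optics and the two-qubit states that can be generated from a singlet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aiello, Puentes and Woerdman showed that two independent non-dichroic optical devices can turn a polarization singlet into a one-parameter family of maximally entangled mixed states (MEMS). We determine \emph{all} the states that can be generated in this way. First, we prove that any two such devices can be replaced, without changing the output state, by one made of at most two Jones matrices and one made of at most three. Neither number can be lowered. Second, we deduce a necessary and sufficient condition for an arbitrary two-qubit state to be reachable. It consists of two convex problems in three real unknowns, and a solution of either one gives both devices explicitly. As applications, we solve the axially symmetric case in closed form and generate MEMS with any prescribed spectrum.
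\end{abstract}

\maketitle

\section{Introduction}

Spontaneous parametric down conversion readily provides photon pairs in the polarization singlet state $\rho_s$. The simplest way to obtain other states from such a source is to put one optical device in the path of each photon. If the devices are non-dichroic, that is, free from polarization-dependent losses, they act as trace-preserving quantum maps, and the output is
\begin{equation}\label{problem}
\rho=\E_A\otimes\E_B[\rho_s].
\end{equation}
No post-selection, communication or shared randomness is involved. We call a state of the form (\ref{problem}) \emph{reachable}.

Ziman and Bu\v{z}ek \cite{Ziman} observed that a single device cannot produce the maximally entangled mixed states (MEMS) of Ref.~\cite{Munro}, although a dichroic one can do so with post-selection \cite{Easy}. Aiello, Puentes and Woerdman \cite{APW} then translated Eq.~(\ref{problem}) into the language of Mueller matrices and found two non-dichroic devices that generate this one-parameter family. Their work does not tell which other states, in the fifteen-dimensional state space, are reachable.

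State conversion without communication has since been studied from several sides. Exact and approximate conversions between pure states are treated in Refs.~\cite{Chau,Schmid,George}. For mixed states, monotones such as the maximal correlation give necessary conditions \cite{Beigi}. When shared randomness is allowed, an infinite family of games gives a complete set of conditions \cite{Buscemi}. A pure state can be converted into a given target if and only if some purification of the target has the same Schmidt coefficients, but this is NP-hard to decide in growing dimension, even for classical targets \cite{Jain,Chen}. To our knowledge, no explicit criterion is known for the basic case (\ref{problem}). As it stands, it is a system of 15 equations, nine of them bilinear, in 24 unknowns subject to two matrix inequalities.

In this paper we solve this problem for every two-qubit target. The main step is to show that one of the two devices can always be taken to be a single polarization interferometer. This does not follow from the known structure of extreme qubit maps \cite{Ruskai}, because replacing a map by one of its extreme components changes the output. Instead, we deform the two devices together while keeping the output fixed.

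In Section II we collect the facts about Mueller matrices that we need. The reduction theorem is proved in Section III, and in Section IV it is turned into a criterion for reachability. Section V contains two applications, and Section VI our conclusions.

\section{Mueller matrices and bi-local maps}

In this Section we first fix the notation. Then we describe a convenient test of complete positivity, and recall the structure of devices made of two Jones matrices.

\subsection{Notation}

Let $X_0=I$ and let $X_1,X_2,X_3$ be the Pauli matrices. A linear map preserving Hermiticity can be written uniquely as $\E[J]=\sum_{\mu\nu}\chi_{\mu\nu}X_\mu JX_\nu$, with $\chi$ Hermitean. It is completely positive if and only if $\chi\geq0$ \cite{Choi}. In that case the rank of $\chi$, which we call the \emph{rank} of the map, is the least number of Jones matrices (Kraus operators) in a decomposition $\E[J]=\sum_iT_iJT_i^\dagger$.

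For $\mathbf{x}\in\mathbb{R}^3$, let $[\mathbf{x}]$ be the antisymmetric matrix defined by $[\mathbf{x}]\mathbf{y}=\mathbf{x}\times\mathbf{y}$. We write
\begin{equation}\label{chi}
\chi=\begin{bmatrix}\chi_{00}&(\mathbf{p}+i\mathbf{q})^\dagger\\
\mathbf{p}+i\mathbf{q}&R+i[\vk]\end{bmatrix},
\end{equation}
where $\mathbf{p},\mathbf{q},\vk$ are real and $R$ is real and symmetric. The multiplication rules of the Pauli matrices give the Mueller matrix $M_{\mu\nu}=\tr(X_\mu\E[X_\nu])/2$ as
\begin{equation}\label{dict}
M=\begin{bmatrix}\chi_{00}+\tr R&2(\mathbf{p}-\vk)^T\\
2(\mathbf{p}+\vk)&(\chi_{00}-\tr R)I_3+2R-2[\mathbf{q}]\end{bmatrix}.
\end{equation}
In particular, $\chi_{00}=\tr M/4$.

From now on, a \emph{device} is a completely positive trace-preserving qubit map. The two devices in Eq.~(\ref{problem}) have Mueller matrices
\begin{equation}\label{MAB}
M_A=\begin{bmatrix}1&\mathbf{0}^T\\ \va&A\end{bmatrix},\qquad
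M_B=\begin{bmatrix}1&\mathbf{0}^T\\ \vb&B\end{bmatrix},
\end{equation}
and, as shown in Ref.~\cite{APW}, the output is given by
\begin{equation}\label{out}
\tr(\rho\,X_\mu\otimes X_\nu)=
\begin{bmatrix}1&\vb^T\\ \va&\va\vb^T-C\end{bmatrix}_{\mu\nu},
\quad C=AB^T.
\end{equation}
Thus the target fixes the polarizance vectors $\va,\vb$ and the product $C$. The lengths $a=|\va|$ and $b=|\vb|$ are the degrees of polarization of the two photons.

We denote by $\K_\va$ the set of matrices $A$ for which $M_A$ is a device. It is compact and convex, and it contains $A=0$. A device of rank four is an interior point of $\K_\va$. If $a=1$, all outputs coincide with one pure state, so $A=0$.

\subsection{Probing a device with a Jones matrix}

Let $M_Z$ be the Mueller matrix of $J\mapsto ZJZ^\dagger$, where $Z\neq0$. Computing $\chi_{00}$ for the composite map $M_ZM$, we find
\begin{equation}\label{probe}
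\tfrac14\tr(M_ZM)=\mathbf{z}^\dagger\chi\,\mathbf{z},\qquad
z_\mu^*=\tfrac12\tr(ZX_\mu).
\end{equation}
Hence $M$ is completely positive if and only if $\tr(M_ZM)\geq0$ for all $Z$. If $Z$ is invertible, the matrices $ZX_\mu$ form a basis, so the $\chi$ matrices of $M$ and $M_ZM$ are congruent.

For $Z=\diag(s_0,s_1)$ with $s_i\geq0$, the only entries of $M_Z$ that can be nonzero are $M_{00}=M_{33}=(s_0^2+s_1^2)/2$, $M_{03}=M_{30}=(s_0^2-s_1^2)/2$ and $M_{11}=M_{22}=s_0s_1$. Unitary Jones matrices act as proper rotations. By the singular value decomposition, we therefore have for any $Z$
\begin{equation}\label{MZ}
M_Z=\begin{bmatrix}w&\mathbf{g}^TW\\ *&W\end{bmatrix},\qquad|\mathbf{g}|\leq1.
\end{equation}
Here $\det W>0$ if $Z$ is invertible, and $W$ has rank one otherwise.

A first consequence is that
\begin{equation}\label{sign}
A\in\K_\va,\quad\det A<0\quad\Longrightarrow\quad-A\in\K_\va.
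\end{equation}
To see this, fix $Z$. Since $\det(-WA)\geq0$, there is a proper rotation $O$ such that $-OWA$ is positive semidefinite. Its trace is the sum of the singular values of $WA$, so $\tr(OWA)\leq-\tr(WA)$. Let $U$ be a unitary matrix that induces $O$. Applying Eq.~(\ref{probe}) to $UZ$ gives
\begin{align*}
0&\leq w+\mathbf{g}^TW\va+\tr(OWA)\\
&\leq w+\mathbf{g}^TW\va-\tr(WA),
\end{align*}
which is the required inequality for $-A$.

\subsection{Devices of rank two}

Devices of rank at most two have a well-known normal form \cite{Ruskai,Wolf}. We derive the version that we need, assuming $a<1$.

A unitary mixing of the Jones matrices $T_0,T_1$ does not change the device. By the Takagi factorization \cite{Horn}, we may thus assume
\[
\det(xT_0+yT_1)=d_0x^2+d_1y^2,\qquad d_0\geq d_1\geq0.
\]
If $d_0=0$, then $T_0$ and $T_1$ share either a null vector or a one-dimensional range. The first possibility contradicts trace preservation, and the second gives $a=1$. So $T_0$ is invertible, and $S=T_1T_0^{-1}$ is traceless with $|\det S|\leq1$.

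A traceless matrix has zero diagonal in a suitable orthonormal basis. After ordering this basis and adjusting the phase of $T_1$, we have
\begin{equation}\label{S}
S=\xi\proj{0}{1}+\eta\proj{1}{0},
\end{equation}
with $\xi\geq|\eta|$ and $\xi|\eta|\leq1$. Trace preservation means that
\begin{equation}\label{T01}
T_0=(I+S^\dagger S)^{-1/2}V,\qquad T_1=ST_0,
\end{equation}
for some unitary $V$. It follows that $\E[I]=\diag(1+P,1-P)$, where
\begin{equation}\label{P}
P(\xi,\eta)=\frac{1}{1+|\eta|^2}-\frac{1}{1+\xi^2}.
\end{equation}
The degree of polarization $P$ equals $a$ precisely when $a|\eta|^2<1-a$ and
\begin{equation}\label{xia}
\xi=\xi_a(\eta)\equiv\sqrt{\frac{a+(1+a)|\eta|^2}{1-a-a|\eta|^2}}.
\end{equation}

Finally, since $S^2=\xi\eta I$, the maps $\mathcal{D}_\pm[J]=J\pm SJS^\dagger$ satisfy
\begin{equation}\label{DD}
\mathcal{D}_+\mathcal{D}_-=\mathcal{D}_-\mathcal{D}_+=(1-\xi^2|\eta|^2)\,\mathcal{I},
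\end{equation}
where $\mathcal{I}$ is the identity map. We have $\E[J]=\mathcal{D}_+[T_0JT_0^\dagger]$, and $\mathcal{D}_-\neq0$. Hence $\E$ is an invertible linear map for $\xi|\eta|<1$, and a singular one for $\xi|\eta|=1$.

\section{From four Jones matrices to two: The reduction theorem}

A generic device has rank four. In this Section we prove that much less is needed to act on a singlet.

\medskip
\noindent\textbf{Theorem 1.} \emph{Every reachable state can be generated by a device of rank at most two in one of the paths and a device of rank at most three in the other.}
\medskip

The pairs of devices allowed by the theorem form a compact set, so their outputs form a closed set. Any device can be approximated by devices with invertible Mueller matrices, by mixing it with the identity. It is therefore enough to treat the case $\det C\neq0$, in which $a,b<1$.

We first reduce the rank of one device to two (Subsections A--D), and then the rank of the other to three (Subsection E).

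\subsection{An extremal pair of devices}

Let $s\geq1$ be the largest number such that
\begin{equation}\label{ext}
sC=AB^T\quad\text{for some }A\in\K_\va,\ B\in\K_\vb.
\end{equation}
It exists by compactness. We call any such pair $(A,B)$ \emph{extremal}. It suffices to find an extremal pair in which one device has rank at most two. Indeed, dividing the $3\times3$ block of the other device by $s$ keeps it completely positive, by convexity, and restores the product $C$.

No member of an extremal pair has rank four. Otherwise its block could be multiplied by $1+\epsilon$, contradicting the maximality of $s$.

Choose an extremal pair. If $\det A$ and $\det B$ are both negative, we replace it by $(-A,-B)$, as Eq.~(\ref{sign}) allows. After relabeling the paths if necessary, we then have $\det A>0$. If either rank is at most two we are done, so we assume that both ranks equal three.

For every real symmetric matrix $K$, the deformation
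\begin{equation}\label{def}
A\to Ae^{tK},\qquad B\to Be^{-tK}
\end{equation}
preserves $AB^T$. Consequently, it cannot make both $\chi_A$ and $\chi_B$ positive definite.

\subsection{First-order conditions}

Let $Z_A$ be the Jones matrix associated by Eq.~(\ref{probe}) with the null vector $\mathbf{z}_A$ of $\chi_A$. The map $L_A=M_{Z_A}M_A$ is completely positive, and it is nonzero because $a<1$. Its $\chi_{00}$ vanishes, and hence so does the whole zeroth row of its $\chi$ matrix. After rescaling $Z_A$, Eq.~(\ref{dict}) gives
\begin{equation}\label{L}
L_A=\begin{bmatrix}1&-2\vk_A^T\\ 2\vk_A&-N_A\end{bmatrix},\qquad N_A=I_3-2R_A,
\end{equation}
where $N_A$ is symmetric and $\tr N_A=\tr R_A=1$. Comparison with Eqs.~(\ref{MAB}) and (\ref{MZ}) shows that
\begin{equation}\label{NW}
N_A=-W_AA,\qquad2\vk_A=N_A\mathbf{g}_A,\qquad|\mathbf{g}_A|\leq1.
\end{equation}
The same relations hold in path $B$.

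The zero eigenvalues of $\chi_A$ and $\chi_B$ are simple. By Eq.~(\ref{probe}), their derivatives under the deformation (\ref{def}) are positive multiples of $-\tr(N_AK)$ and $\tr(N_BK)$, respectively. If $N_A$ and $N_B$ were linearly independent, some $K$ would make both derivatives positive, which is impossible. Since both matrices have unit trace,
\begin{equation}
N_A=N_B\equiv N,\qquad R_A=R_B\equiv R.
\end{equation}

Suppose first that $Z_A$ is singular. Then $N$ has rank one, so $N=\mathbf{n}\mathbf{n}^T$ for a unit vector $\mathbf{n}$. In this case we can split a dephasing element off one device and attach it to the other. (Similar factorizations of a single map occur in the theory of channel divisibility \cite{Davalos,Ende}.) Define
\[
D_t=\mathbf{n}\mathbf{n}^T+t(I_3-\mathbf{n}\mathbf{n}^T).
\]
For $0\leq t\leq1$ this is the block of a dephasing device, so $AD_t\in\K_\va$. Let $\chi_A(t)$ be the $\chi$ matrix belonging to $AD_t$. Equation (\ref{probe}) gives
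\[
4\,\mathbf{z}_A^\dagger\chi_A(t)\mathbf{z}_A=1-\tr(ND_t)=0.
\]
Positivity then implies $\chi_A(t)\mathbf{z}_A=0$ for $0\leq t\leq1$. Since $\chi_A(t)$ is affine in $t$, this holds for all $t$.

Because $A$ is invertible, there is a largest $t_*\geq1$ with $AD_{t_*}\in\K_\va$. If $\chi_A(t_*)$ were positive definite on the complement of $\mathbf{z}_A$, we could increase $t$ further. So its rank is at most two. Since $BD_{1/t_*}\in\K_\vb$, the pair $(AD_{t_*},BD_{1/t_*})$ is extremal and has the desired property.

It remains to show that $Z_A$ cannot be invertible.

\subsection{Second-order conditions}

Suppose that $Z_A$ is invertible. From $\det A>0$ and Eq.~(\ref{NW}) we get $\det N<0$. Then $N=-W_BB$ forces $Z_B$ to be invertible too, so $L_A$ and $L_B$ both have rank three. For $\vk=\vk_A$ and for $\vk=\vk_B$ we therefore have
\begin{equation}\label{hyp}
\Lambda\equiv R+i[\vk]>0,\qquad|2N^{-1}\vk|\leq1.
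\end{equation}

Take $K$ with $\tr(NK)=0$. The deformation (\ref{def}) turns $L_A$ into
\[
\begin{bmatrix}1&-2\vk_A^Te^{tK}\\ 2\vk_A&-Ne^{tK}\end{bmatrix}.
\]
By Eq.~(\ref{dict}), the $\chi$ matrix of this map has lower block $\Lambda+O(t)$, while
\begin{align*}
\chi_{00}&=-\tfrac18t^2\,\tr(NK^2)+O(t^3),\\
\mathbf{p}+i\mathbf{q}&=-\tfrac12t\,\mathbf{v}+O(t^2).
\end{align*}
Here $\vk=\vk_A$, and
\begin{equation}\label{v}
\mathbf{v}=K\vk+i\bm{\omega},\qquad[\bm{\omega}]=RK-KR.
\end{equation}
The Schur complement of the lower block is thus $-t^2Q/8+O(t^3)$, where
\begin{equation}\label{Q}
Q=\tr(NK^2)+2\,\mathbf{v}^\dagger\Lambda^{-1}\mathbf{v}.
\end{equation}
If $Q<0$, this $\chi$ matrix is positive definite for small $t\neq0$, and by congruence so is the deformed $\chi_A$. The same holds in path $B$, with $\vk=\vk_B$ and $t\to-t$.

We therefore reach a contradiction if we find \emph{one} symmetric $K$ with $\tr(NK)=0$ such that $Q<0$ for both $\vk_A$ and $\vk_B$.

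\subsection{Construction of the deformation}

We work in a right-handed eigenbasis $\{\mathbf{e}_i\}$ of $R$. Its eigenvalues $r_i$ are positive, and those of $N$ are $\nu_i=1-2r_i$. For distinct $i,j,k$ we have $\nu_i+\nu_j=2r_k>0$. As $\det N<0$, we may label them so that $\nu_1,\nu_2>0>\nu_3$. Put
\[
e=\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3,\qquad d=\nu_1\nu_2\nu_3<0.
\]
Newton's identities give $\tr N^2=1-2e$ and $\tr N^3=1-3e+3d$. With $R=(I_3-N)/2$ we obtain $\tr(NR^2)=(e+3d)/4$ and $\det R=(e-d)/8$. We shall use the relations
\begin{gather}
\tr(NR)=e,\qquad2\,\tr(NR^2)+4\det R=e+d,\label{id1}\\
\nu_i^2+e=(\nu_i+\nu_j)(\nu_i+\nu_k)=4r_jr_k>0,\label{id2}\\
\det\Lambda=\det R-\vk^TR\vk>0.\label{id3}
\end{gather}
The choice of $K$ depends on the sign of $e$.

\subsubsection{The case $e\leq0$}

Choose a real vector $\vl\neq0$ orthogonal to both $\vk_A$ and $\vk_B$, and let $m_j=\vl^TN^j\vl$. We take
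\begin{equation}\label{K1}
K=\alpha R+\tfrac12\beta\,(N\vl\vl^T+\vl\vl^TN),
\end{equation}
with $\alpha=m_2$ and $\beta=-e$. Then $\tr(NK)=\alpha e+\beta m_2=0$.

The off-diagonal entries of $K$ are $K_{ij}=\beta r_k\ell_i\ell_j$. Hence $\bm{\omega}=\beta R\mathbf{f}$, where $\mathbf{f}=\vl\times R\vl$. Let $\vk$ be either $\vk_A$ or $\vk_B$. Because $\vl\cdot\vk=0$,
\begin{align*}
K\vk&=\alpha R\vk-\beta(\vl^TR\vk)\vl,\\
\vk\times\mathbf{f}&=(\vl^TR\vk)\vl.
\end{align*}
These relations say that $\mathbf{v}=\Lambda(\alpha\vk+i\beta\mathbf{f})$. Since $\vl$ is orthogonal to $\vk$ and to $\mathbf{f}$, it follows that
\begin{equation}
\mathbf{v}^\dagger\Lambda^{-1}\mathbf{v}=\alpha^2\,\vk^TR\vk+\beta^2\,\mathbf{f}^TR\mathbf{f}.
\end{equation}
The remaining ingredients of $Q$ are
\begin{align*}
\mathbf{f}^TR\mathbf{f}&=\tfrac18\sum_{i<j}(\nu_i+\nu_j)(\nu_i-\nu_j)^2\ell_i^2\ell_j^2\\
&=\tfrac18(m_0m_3-m_1m_2),\\
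\tr(NK^2)&=\alpha^2\tr(NR^2)+\alpha\beta(m_2-m_3)\\
&\quad+\tfrac14\beta^2(3m_1m_2+m_0m_3).
\end{align*}
We bound $\vk^TR\vk$ by $\det R$, using Eq.~(\ref{id3}), and then apply Eq.~(\ref{id1}). This gives
\begin{align}
2Q&\leq m_2^2(e+d)-2em_2(m_2-m_3)\nonumber\\
&\quad+e^2(m_1m_2+m_0m_3)\nonumber\\
&=(m_2+em_0)(em_3+dm_2)\nonumber\\
&\quad+em_2(m_3-m_2+em_1-dm_0).\label{factor}
\end{align}
The last term vanishes by the Cayley--Hamilton theorem. The factor $m_2+em_0=\sum_i(\nu_i^2+e)\ell_i^2$ is positive by Eq.~(\ref{id2}). The other factor is
\[
em_3+dm_2=\sum_i\nu_i^2(e\nu_i+d)\ell_i^2.
\]
For $i=1,2$ we have $e\nu_i+d<0$, because $e\leq0$ and $d<0$. For $i=3$,
\[
e\nu_3+d=\nu_3\left[\nu_1(\nu_2+\nu_3)+\nu_2(\nu_1+\nu_3)\right]<0.
\]
Hence $Q<0$ in both paths.

\subsubsection{The case $e>0$}

Write $n=-\nu_3>0$ and take
\begin{equation}\label{K2}
K=R+\frac{e}{n}\,\mathbf{e}_3\mathbf{e}_3^T.
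\end{equation}
Again $\tr(NK)=0$, and
\[
\tr(NK^2)=\tr(NR^2)-2er_3-e^2/n.
\]
Now $\bm{\omega}=0$ and $\mathbf{v}=\Lambda\vk+(e\kappa_3/n)\mathbf{e}_3$, so
\begin{equation}\label{vv}
\mathbf{v}^\dagger\Lambda^{-1}\mathbf{v}=\vk^TR\vk+\frac{2e\kappa_3^2}{n}
+\frac{e^2\kappa_3^2}{n^2}\,\frac{r_1r_2-\kappa_3^2}{\det\Lambda}.
\end{equation}
The numerator $r_1r_2-\kappa_3^2$ is positive, being a principal minor of $\Lambda$.

The second condition in Eq.~(\ref{hyp}) reads $\sum_i4\kappa_i^2/\nu_i^2\leq1$. Together with Eqs.~(\ref{id2}) and (\ref{id3}), it gives
\begin{align*}
\det\Lambda&\geq\sum_i\kappa_i^2\left(\frac{4\det R}{\nu_i^2}-r_i\right)\\
&=e\sum_i\frac{r_i\kappa_i^2}{\nu_i^2}\geq\frac{er_3\kappa_3^2}{n^2}.
\end{align*}
We insert this bound in the first term of Eq.~(\ref{vv}), which equals $\det R-\det\Lambda$, and in the last term. The result is
\[
\mathbf{v}^\dagger\Lambda^{-1}\mathbf{v}\leq\det R+\frac{er_1r_2}{r_3}
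-\frac{e\kappa_3^2(r_3-n)^2}{r_3n^2}.
\]
Since $\nu_3<0$, we have $r_3>1/2$, and thus $4r_1r_2\leq(1-r_3)^2<r_3^2$. Dropping non-positive terms and using Eq.~(\ref{id1}), we find
\begin{align}
2Q&\leq e+d-4er_3+4er_1r_2/r_3\nonumber\\
&<d+e(1-3r_3)<0,
\end{align}
again in both paths.

In either case we have a contradiction, so $Z_A$ is singular. This proves that the target can be generated with one device of rank at most two.

\subsection{The second device}

Now let $C=AB^T$, where the device in path $A$, say, has the form (\ref{T01}). Since $A$ is invertible, $\xi|\eta|<1$. We increase $|\eta|$ continuously, keeping $\xi=\xi_a(\eta)$, until $\xi|\eta|=1$. Along this path $\va$ is fixed and the rank stays at most two. The block $A(\eta)$ becomes singular only at the end.

The matrix $B(\eta)=[A(\eta)^{-1}C]^T$ starts in $\K_\vb$ and is unbounded, so it meets the boundary of $\K_\vb$. At that point the second device has rank at most three, and the output is unchanged. This completes the proof of Theorem 1.

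\section{A criterion for reachable states}

In this Section we use Theorem 1 to decide whether a given state $\rho$ is reachable. If $a=1$ or $b=1$, then $\rho$ is a product state and is trivially reachable. We therefore assume $a,b<1$.

Choose a basis for photon $A$ in which $\rho^A=\tr_B\,\rho=\diag(1+a,1-a)/2$. Let the matrix $S$ of Eq.~(\ref{S}) act on this photon, so that $S$ stands for $S\otimes I$. We say that $\rho$ \emph{passes test $A$} if there are $\xi\geq0$ and $\eta\in\mathbb{C}$ such that
\begin{equation}\label{test}
S\rho S^\dagger\leq\rho,\qquad\frac{1}{1+|\eta|^2}-\frac{1}{1+\xi^2}\geq a.
\end{equation}
Test $B$ is defined by exchanging the photons.

\medskip
\noindent\textbf{Theorem 2.} \emph{A two-qubit state with $a,b<1$ is reachable if and only if it passes test $A$ or test $B$. The solutions $(\xi,\eta)$ of each test form a convex subset of $\mathbb{R}^3$.}
\medskip

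We begin with necessity. By Theorem 1, one device, say $\E_A$, has the form (\ref{T01}) with $P=a$. If $a=0$, the test is passed with $S=0$. If $a>0$, the basis of Section II\,C agrees with the present one up to phases, which only affect the phase of $\eta$ and the overall phase of $S$. Define $\rho'=\mathcal{I}\otimes\E_B[\rho_s]$. Then $\rho=\mathcal{D}_+[T_0\rho'T_0^\dagger]$, and Eq.~(\ref{DD}) gives
\begin{equation}\label{Delta}
\Delta\equiv\rho-S\rho S^\dagger=(1-\xi^2|\eta|^2)\,T_0\rho'T_0^\dagger\geq0.
\end{equation}

Conversely, suppose that Eq.~(\ref{test}) holds. Multiplying $S$ by a number in $[0,1]$ preserves the first inequality, so by continuity we may assume $P=a$. From $\Delta\geq0$ and $\mathcal{D}_+[\Delta]=(1-\xi^2|\eta|^2)\rho$ we get $\xi|\eta|\leq1$. Define $\E_A$ by Eq.~(\ref{T01}) with $V=I$, so that $\E_A[I/2]=\rho^A$. If $\xi|\eta|<1$, set
\begin{equation}\label{recipe}
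\rho'=\frac{T_0^{-1}\Delta\,T_0^{-1}}{1-\xi^2|\eta|^2}\geq0.
\end{equation}
Then $\E_A\otimes\mathcal{I}[\rho']=\rho$, and the invertibility of $\E_A$ implies $\tr_B\,\rho'=I/2$. If $\xi|\eta|=1$, then $\Delta=0$ and $T_0^2=\rho^A$, so $\rho'=T_0^{-1}\rho\,T_0^{-1}/2$ has the same two properties. By the Choi--Jamio{\l}kowski isomorphism \cite{Choi,Jam}, a state with $\tr_B\,\rho'=I/2$ equals $\mathcal{I}\otimes\E_B[\rho_s]$ for a unique device $\E_B$, whose rank is that of $\rho'$. Hence $\rho$ is reachable, and both devices have been constructed.

Finally, the first condition in Eq.~(\ref{test}) is equivalent to the linear matrix inequality
\begin{equation}
\begin{bmatrix}\rho&S\rho\\ \rho S^\dagger&\rho\end{bmatrix}\geq0.
\end{equation}
The second says that $a|\eta|^2<1-a$ and $\xi\geq\xi_a(\eta)$. The function $\xi_a$ is the product of $[a+(1+a)|\eta|^2]^{1/2}$ and $[1-a-a|\eta|^2]^{-1/2}$. Both are non-negative, non-decreasing and convex in $|\eta|$, so $\xi_a$ is convex in $\eta$. This completes the proof.

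Theorem 2 is very restrictive for singular states, because $S\rho S^\dagger\leq\rho$ forces $S^\dagger$ to preserve the kernel of $\rho$. If the kernel is spanned by one entangled vector, then $S$ must be a multiple of the identity, and hence zero. Thus \emph{a rank-three state with an entangled null vector is reachable if and only if one of its photons is unpolarized.}

\section{Applications}

In this Section we first solve the two tests explicitly for states with an axial symmetry. We then generate MEMS of arbitrary spectrum, and show that Theorem 1 is optimal.

\subsection{Example 1: Axially symmetric states}

Consider the states
\begin{equation}\label{axial}
\rho=\begin{bmatrix}p_{00}&0&0&c\\0&p_{01}&0&0\\0&0&p_{10}&0\\c^*&0&0&p_{11}\end{bmatrix}
\end{equation}
with $a,b<1$, and let $\Gamma=\tr(\rho\,X_3\otimes X_3)-a_3b_3$. Flipping both qubits leaves $\Gamma$ and $|c|$ unchanged, so in test $A$ we may assume $a_3=a$.

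The state is invariant under $U\otimes U^*$ with $U=\diag(1,i)$. Up to an overall phase of $S$, this symmetry sends $(\xi,\eta)$ to $(\xi,-\eta)$. By convexity we may take $\eta=0$, and after rescaling $\xi^2=a/(1-a)$. Then
\begin{equation}\label{Dax}
\Delta=\rho-\frac{a}{1-a}\bigl(p_{10}\proj{00}{00}+p_{11}\proj{01}{01}\bigr).
\end{equation}
With $y=\Gamma/(1-a)$, the diagonal entries of $4\Delta$ are, in order,
\begin{gather*}
1+b_3+y,\qquad1-b_3-y,\\
(1-a)(1+b_3-y),\qquad(1-a)(1-b_3+y).
\end{gather*}
Therefore $\Delta\geq0$ if and only if
\begin{align}
|\Gamma|&\leq(1-a)(1-b),\label{c1}\\
16|c|^2&\leq(1-a)(1-b^2)+2\Gamma+\frac{\Gamma^2}{1-a}.\label{c2}
\end{align}
Test $B$ gives the same conditions with $a$ and $b$ exchanged. The right side of Eq.~(\ref{c2}) exceeds its counterpart in test $B$ by
\[
(b-a)\left[(1-a)(1-b)-\frac{\Gamma^2}{(1-a)(1-b)}\right],
\]
which is non-negative when $a\leq b$ and Eq.~(\ref{c1}) holds. We conclude that, \emph{with the photons labeled so that $a\leq b$, the state (\ref{axial}) is reachable if and only if Eqs.~(\ref{c1}) and (\ref{c2}) hold.}

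As an illustration, take $\rho=p\proj{\psi}{\psi}+(1-p)I_4/4$, where $\ket{\psi}=\cos\theta\ket{00}+\sin\theta\ket{11}$ and $0\leq\theta\leq\pi/4$. Here $a=b=p\cos2\theta$. The second diagonal entry of $\Delta$ is
\[
\delta=\frac{1-p-2a(1-a)}{4(1-a)},
\]
and the block on $\ket{00},\ket{11}$ has determinant $(1-p)(p+\delta)/4$. So this state is reachable if and only if
\begin{equation}
1-p\geq2p\cos2\theta\,(1-p\cos2\theta).
\end{equation}
All values of $\theta$ are allowed exactly when $p\leq1/2$. For $\theta=0$ and $1/2<p<1$ we obtain separable states that are not reachable, which shows that the reachable set is not convex.

\subsection{Example 2: MEMS with arbitrary spectrum}

Among the states with eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3\geq\lambda_4$, the concurrence and the negativity are maximized by \cite{Ishizaka,Verstraete}
\begin{align}
\rho_\lambda={}&\lambda_1\proj{\Phi^+}{\Phi^+}+\lambda_2\proj{01}{01}\nonumber\\
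&+\lambda_3\proj{\Phi^-}{\Phi^-}+\lambda_4\proj{10}{10},
\end{align}
where $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$. This state has the form (\ref{axial}), with $a_3=-b_3=a=\lambda_2-\lambda_4$ and $p_{11}=(\lambda_1+\lambda_3)/2>0$.

Since $1-a=2p_{11}+2\lambda_4$, we have $ap_{11}/(1-a)\leq\lambda_2/2$. The second diagonal entry of $\Delta$ in Eq.~(\ref{Dax}) is thus at least $\lambda_2/2$. The block on $\ket{00},\ket{11}$ has determinant at least $\lambda_1\lambda_3-\lambda_2\lambda_4/2\geq0$. Hence \emph{$\rho_\lambda$ is reachable for every spectrum.}

With $p=\lambda_1-\lambda_3$ and $\Gamma=1-2(\lambda_2+\lambda_4)+a^2$, the devices are given by $\va=-\vb=(0,0,a)^T$ and
\begin{equation}\label{mems}
\begin{split}
A&=\diag\left(\sqrt{1-a},\sqrt{1-a},1-a\right),\\
B&=\diag\left(\frac{-p}{\sqrt{1-a}},\frac{p}{\sqrt{1-a}},\frac{-\Gamma}{1-a}\right).
\end{split}
\end{equation}

The states treated in Ref.~\cite{APW} form a curve in this three-parameter family. For MEMS I the spectrum is $(p,1-p,0,0)$, and Eq.~(\ref{mems}) reproduces the solution found there. For MEMS II the spectrum is $(\frac13+\frac p2,\frac13,\frac13-\frac p2,0)$, with $0\leq p<2/3$. In this case Ref.~\cite{APW} uses two devices of rank three, both tuned to the value of $p$. Equation (\ref{mems}) uses instead a device of rank two with $a=1/3$, which does not depend on $p$. No information about $p$ has to reach path $A$.

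MEMS II also show that Theorem 1 cannot be improved. A device of rank one is unitary and leaves its photon unpolarized, whereas here $a=b=1/3$. Suppose that $\E_A$ has rank two. The kernel of $\rho$ is spanned by $\ket{10}$, and $S^\dagger\ket{10}=\eta^*\ket{00}$. This forces $\eta=0$, and so $\xi^2=1/2$. Then $\Delta=\rho-\proj{01}{01}/6$ has rank three, and by Eq.~(\ref{Delta}) so has $\E_B$. Two devices of rank two are therefore not enough.

\subsubsection{Physical implementation}

Put $\xi=\tan\phi_1$ and $\eta=e^{i\varphi}\tan\phi_0$. For $V=I$, the Jones matrices (\ref{T01}) become
\begin{equation}
\begin{split}
T_0&=\begin{bmatrix}\cos\phi_0&0\\0&\cos\phi_1\end{bmatrix},\\
T_1&=\begin{bmatrix}0&\sin\phi_1\\e^{i\varphi}\sin\phi_0&0\end{bmatrix}.
\end{split}
\end{equation}
They describe the two output ports of a balanced interferometer built from two polarizing beam splitters, with the polarization rotated by $\phi_0$ in one arm and by $\phi_1$ in the other. Retarders set the basis and the phases, and the two ports are detected incoherently. Maps of this class have already been realized with linear optics \cite{Fisher}.

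A device of rank three is an isometry from the two polarization modes into six modes, two for each of three paths. It can therefore be built as a lossless passive network \cite{Reck}. Thus five output paths in total suffice for every reachable state.

\section{Summary and conclusions}

We have determined which two-qubit states can be generated from a singlet by two independent non-dichroic devices. Two Jones matrices in one path and three in the other are always sufficient, and are sometimes necessary. As a result, reachability is decided by two convex problems in three real unknowns, whose solutions specify the optical devices. For axially symmetric states the criterion reduces to two inequalities, and these show that the construction of Ref.~\cite{APW} extends to MEMS of every spectrum.

The results hold for any maximally entangled two-qubit input, since all of these differ by a local retarder. Our proof relies on the factorization $C=AB^T$, which is specific to such inputs. It does not cover partially entangled sources, or devices correlated by shared randomness.

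\end{document}
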